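\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
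\newcommand{\End}{\mathrm{End}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ac}{{\text{\rotatebox[origin=c]{180}{\textup{!}}}}}

\begin{document}

\title[Minimal models of Rota-Baxter operads]{Minimal models of Rota-Baxter operads over an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calp$ be a reduced operad over a field of characteristic zero. From the minimal model of $\calp$ we construct a quasi-free dg operad mapping onto the operad of Rota-Baxter $\calp$-algebras of weight $\lambda$, and we determine exactly when it is a minimal model. The answer does not depend on $\lambda$. For a binary Koszul operad $\calp$ the differential is explicit, and the condition is that the Manin product $\op{PreLie}\bullet\calp$ be Koszul. If this condition fails and $\lambda\neq0$, the Rota-Baxter operad has no minimal model at all. The known associative and Lie cases are recovered, and the commutative, Poisson, pre-Lie, permutative, Leibniz and Zinbiel cases are settled in every weight.
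\end{abstract}

\subjclass[2020]{18M70, 17B38, 16E40}
\keywords{homotopy Rota-Baxter algebra, Koszul duality, Manin product, minimal model, operad}

\maketitle
\tableofcontents

\section*{Introduction}

The homotopy theory and the deformation theory of a type of algebras can both be read off from a quasi-free resolution of its operad. The algebras over the resolution are the homotopy algebras, and its generators determine the deformation complex. The most economical resolution is a minimal model. Koszul duality provides one for Koszul operads, but the Rota-Baxter identity
\[T(a)T(b)=T\big(aT(b)+T(a)b+\lambda ab\big)\]
is not quadratic, and operads involving it have so far been treated one at a time.

Dotsenko and Khoroshkin \cite{DK13} computed the Quillen homology of the operads of commutative and of associative Rota-Baxter algebras by means of Gr\"obner bases. Wang and Zhou \cite{WZ24} found the minimal model, with its differential, for associative Rota-Baxter algebras of any weight, and asked for a general approach. Recently Chen, Wang and Zhou \cite{CWZ26} obtained the minimal model for Rota-Baxter Lie algebras by algebraic Morse theory. In both cases the generators are the operator $T$ and two copies of the generators of the minimal model of the underlying operad. The proofs depend on monomial orders adapted to that operad.

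Rota-Baxter operators make sense on algebras over any operad $\calp$, and we write $\RB_\lambda(\calp)$ for the resulting operad. One might expect the same pattern to hold for every Koszul operad. We show that it does not, and we find the exact condition under which it holds. The condition involves the splitting $\Pre(\calp)$ of $\calp$ in the sense of \cite{BBGN13,GK14}, which turns associative algebras into dendriform algebras and Lie algebras into pre-Lie algebras. It also involves the right $\calp$-module $\calp'$, $\calp'(n)=\calp(n+1)$, which computes enveloping algebras.

\begin{thmA}\label{ThmA}
Let $\calp$ be a reduced operad with minimal model $\calm=(\calf(E),d)$, and let $\lambda\in\bfk$. There is a dg operad $\calr=(\calf(E\oplus\bfk T\oplus sE),\partial)$ with decomposable differential, which extends $\calm$ and satisfies $\rmH_0(\calr)=\RB_\lambda(\calp)$. The following are equivalent:
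\begin{itemize}
\item[(i)] $\calr$ is a minimal model of $\RB_\lambda(\calp)$;
\item[(ii)] $\rmH_i(\Pre(\calm))=0$ for all $i>0$;
\item[(iii)] $\Tor^\calp_i(\calp',\Pre(\calp))=0$ for all $i>0$.
\end{itemize}
In particular, \textup{(i)} does not depend on $\lambda$, and it holds whenever $\calp'$ is a free right $\calp$-module.
\end{thmA}

By a theorem of Khoroshkin \cite{Kho}, freeness of $\calp'$ is the PBW property for enveloping algebras of $\calp$-algebras. When $\calp$ is Koszul, the differential of $\calr$ is given by the closed formula \eqref{Eq:explicit}. For binary Koszul operads we can also say what happens when $\calr$ fails to be a model.

\begin{thmA}\label{ThmB}
Let $\calp$ be a binary quadratic Koszul operad and $\lambda\in\bfk$. The following are equivalent:
\begin{itemize}
\item[(i)] the dg operad defined by \eqref{Eq:explicit} is a minimal model of $\RB_\lambda(\calp)$;
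\item[(ii)] $\op{PreLie}\bullet\calp$ is Koszul;
\item[(iii)] $\op{PostLie}\bullet\calp$ is Koszul;
\item[(iv)] $\RB_\lambda(\calp)$ has a minimal model whose generators of arity $n$ have degree $\geqslant n-2$ for all $n$.
\end{itemize}
If $\lambda\neq0$, they are also equivalent to
\begin{itemize}
\item[(v)] $\RB_\lambda(\calp)$ has a minimal model.
\end{itemize}
\end{thmA}

Thus in nonzero weight the problem is solved for every binary Koszul operad: either \eqref{Eq:explicit} is a minimal model, or there is none. The first alternative holds for
\[\op{As},\ \op{Lie},\ \op{Com},\ \op{Pois},\ \op{PreLie},\ \op{Perm},\ \op{Leib},\ \op{Zinb},\]
the first two cases being the minimal model theorems of \cite{WZ24} and \cite{CWZ26}. The second alternative holds for a nilpotent operad considered by Vallette \cite{Val08}.

\medskip

Some comments on the method and its sources are appropriate. We first show that $\calr$ is always quasi-isomorphic to $\RB_\lambda(\calm)$. This step uses the passage to leading monomials of \cite{DK13}, but only over a free operad, where the leading monomials do not overlap. The main step is a decomposition of the complex $\RB_\lambda(\calm)(n)$ into retracts of $\Pre(\calm)(n)$. The weight is removed by the Euler--Maclaurin formula, in analogy with Hoffman's isomorphism between shuffle and quasi-shuffle algebras \cite{Hof00}. The powers of $T$ are removed by an action of a polynomial ring, in analogy with the Brion--Vergne description of rational functions with poles on a hyperplane arrangement as derivatives of simple fractions \cite{BV99}. The retractions use a variant of the doubling construction that embeds split algebras into Rota-Baxter algebras \cite{GK14}. Formula \eqref{Eq:explicit} generalises the brace formulas of \cite{WZ24} and is written with the circle product of \cite{DSV16}.

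Two questions are left open. When $\lambda=0$ and the conditions of Theorem~\ref{ThmB} fail, any minimal model needs additional generators, which we do not compute. We also do not know whether the non-existence statement extends beyond binary Koszul operads.

\medskip

Section~\ref{Sec:prelim} fixes notation. The dg operad $\calr$ is constructed in Section~\ref{Sec:construction}, and its homology is reduced to that of the splitting in Section~\ref{Sec:decomposition}. Theorems~\ref{ThmA} and~\ref{ThmB} are proved in Section~\ref{Sec:minimal}. Homotopy Rota-Baxter algebras are defined in Section~\ref{Sec:homotopy}, and Section~\ref{Sec:examples} contains the examples.

Throughout, $\bfk$ is a field of characteristic zero and $[n]=\{1,\dots,n\}$. Operads are symmetric and have no operations of arity zero. Complexes are homologically and non-negatively graded. Our reference for operads is \cite{LV12}.

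\section{Preliminaries}\label{Sec:prelim}

\subsection{Operads, modules and minimal models}

An operad $\calq$ is \emph{reduced} if $\calq(1)=\bfk$. The letter $\calp$ always denotes a reduced operad concentrated in degree zero. The free operad $\calf(E)$ on an $\mathbb S$-module $E$ is spanned by tree monomials, which we picture with the root at the bottom.

\begin{defn}[\cite{DCV13}]
A \emph{minimal model} of an operad is a surjective quasi-isomorphism onto it from a dg operad $(\calf(G),\partial)$ such that $\partial G$ is spanned by monomials with at least two vertices, and $G=\bigoplus_{k\geqslant1}G_{(k)}$ with $\partial G_{(k)}\subset\calf(\bigoplus_{j<k}G_{(j)})$.
\end{defn}

Every $\calp$ has a minimal model, and it is reduced \cite{MSS02}. If $\calp$ is Koszul, this model is the cobar construction $\Omega\calp^\ac$. If $\calp$ is also binary, its generators of arity $n$ have degree $n-2$. Binary quadratic operads are always assumed to be finitely generated.

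The derivative $\calq'$, $\calq'(n)=\calq(n+1)$ for $n\geqslant0$, is a right $\calq$-module by composition in the first $n$ inputs. The enveloping algebra of a $\calq$-algebra $A$ is $U_\calq(A)=\calq'\circ_\calq A$; see \cite{Fre09,Kho}. Right $\calp$-modules form an abelian category in which the free modules $X\circ\calp$ are projective. For a left $\calp$-module $L$, the left derived functors of $-\circ_\calp L$ are denoted by $\Tor_i^\calp(-,L)$.

The operad $\op{ComTrias}$ has a basis $e_J$, $\emptyset\neq J\subset[n]$, in arity $n$. The composite $e_J\circ_ke_K$ is indexed by $J$ if $k\notin J$, and by $J$ with $k$ replaced by $K$ otherwise. The $e_J$ with $|J|=1$ span the operad $\op{Perm}$. For binary quadratic $\calp$, the Hadamard products $\op{Perm}\ot\calp^!$ and $\op{ComTrias}\ot\calp^!$ are quadratic, and their Koszul duals are the Manin black products $\op{PreLie}\bullet\calp$ and $\op{PostLie}\bullet\calp$ respectively \cite{Val08,GK14}.

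\subsection{Rota-Baxter algebras over an operad}

Let $\calq$ be a reduced dg operad and $T$ an additional unary operation of degree zero with $dT=0$. For $\mu\in\calq(n)$ and $\emptyset\neq J\subset[n]$, let $\mu^J$ be $\mu$ with $T$ inserted in each input not in $J$. Put
\[\mu_*=\sum_{J\neq\emptyset}\lambda^{|J|-1}\mu^J,\qquad r(\mu)=T\circ\mu_*-\mu(T,\dots,T).\]

\begin{defn}
The operad $\RB_\lambda(\calq)$ is obtained from $\calq$ by adjoining $T$ and imposing $r(\mu)=0$ for all $\mu$. Its algebras are called \emph{Rota-Baxter $\calq$-algebras of weight $\lambda$}.
\end{defn}

In $A\ot\bfk[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$ we have
\[\mu(Tx_1+\varepsilon x_1,\dots,Tx_n+\varepsilon x_n)=\mu(Tx_1,\dots,Tx_n)+\varepsilon\mu_*(x_1,\dots,x_n).\]
So $T$ is a Rota-Baxter operator on $A$ exactly when $\{Tx+\varepsilon x\mid x\in A\}$ is a subalgebra. It follows that it suffices to impose $r(\mu)=0$ for generators $\mu$, and that $\mu\mapsto\mu_*$ is a morphism of operads $\calq\to\RB_\lambda(\calq)$. The substitution $\varepsilon\mapsto\lambda-\varepsilon$ shows that $T\mapsto-\lambda-T$ is an automorphism of $\RB_\lambda(\calq)$. The presentation gives $\rmH_0(\RB_\lambda(\calq))=\RB_\lambda(\rmH_0\calq)$.

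Let $B$ be the set of inputs of $\nu$ in $\mu\circ_k\nu$. In $\RB_\lambda(\calq)$,
\begin{equation}\label{Eq:split}
(\mu\circ_k\nu)^J=\begin{cases}\mu^{(J\setminus B)\cup\{k\}}\circ_k\nu^{J\cap B}&\text{if }J\cap B\neq\emptyset,\\ \mu^J\circ_k\nu_*&\text{if }J\cap B=\emptyset.\end{cases}
\end{equation}

\begin{defn}
The \emph{splitting} $\Pre(\calq)$ is the dg suboperad of $\RB_0(\calq)$ generated by the operations $\mu^{\{i\}}$. Similarly, $\Post(\calq)$ is the dg suboperad of $\RB_1(\calq)$ generated by all the $\mu^J$.
\end{defn}

By \eqref{Eq:split}, it is enough to let $\mu$ run through generators of $\calq$. We regard $\Pre(\calq)$ as a left $\calq$-module through $\mu\mapsto\mu_*$.

\section{The dg operad of homotopy Rota-Baxter algebras}\label{Sec:construction}

In this section and the next, $\calm=(\calf(E),d)$ is any quasi-free dg operad with $E$ concentrated in arities $\geqslant2$. We write $\hat e\in\hat E=sE$ for the suspension of $e\in E$.

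\subsection{Normal forms}

An $E$-vertex of a monomial in $\calf(E\oplus\bfk T)$ is \emph{saturated} if each of its inputs is the output of a $T$-vertex. A monomial with no saturated vertex is \emph{normal}.

\begin{lem}\label{Lem:normal}
Let $\partial_0$ be the derivation of $\calf(E\oplus\bfk T\oplus\hat E)$ with $\partial_0E=\partial_0T=0$ and $\partial_0\hat e=r(e)$. Its homology is $\RB_\lambda(\calf(E))$, and this operad has a basis of normal monomials.
\end{lem}

\begin{proof}
Let $p(x)$ be the number of vertices other than $T$-vertices strictly below a vertex $x$. Define the height of a monomial as the sum of $p(x)$ over its $T$-vertices and of $k(p(x)+1)$ over its $\hat E$-vertices, where $k$ is the arity of $x$. Replacing $\hat e$ by $e(T,\dots,T)$ preserves the height. Replacing it by $T\circ e^J$ lowers the height, since $p+(k-|J|)(p+1)<k(p+1)$. So the height defines an exhaustive filtration, bounded below, whose associated graded differential is $\hat e\mapsto-e(T,\dots,T)$.

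Group the monomials by the tree obtained on replacing each $\hat e$ by $e(T,\dots,T)$. Distinct saturated vertices use distinct $T$-vertices. Hence the summand of the graded complex belonging to a given tree has one acyclic tensor factor $\hat E(k)\to E(k)$ for each saturated vertex. Therefore the inclusion of the span of the normal monomials is a quasi-isomorphism on the associated graded complex, and so is itself a quasi-isomorphism. In particular all homology lies in the part without $\hat E$-vertices, where it equals $\calf(E\oplus\bfk T)/(r(E))=\RB_\lambda(\calf(E))$.
\end{proof}

It follows that $\Pre(\calm)$ and $\Post(\calm)$ are free on the $e^{\{i\}}$ and on the $e^J$ respectively, because distinct composites of these operations are distinct normal monomials. Suppose that $\calm=\Omega\calc$ for a cooperad $\calc$. Formula \eqref{Eq:split} is dual to the composition of $\op{ComTrias}$ when $\lambda=1$, and to that of $\op{Perm}$ when $\lambda=0$ and $|J|=1$. Hence
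\begin{equation}\label{Eq:cobar}
\Pre(\Omega\calc)=\Omega(\op{Perm}^*\ot\calc),\qquad\Post(\Omega\calc)=\Omega(\op{ComTrias}^*\ot\calc).
\end{equation}
For binary quadratic $\calp$ and $\calc=\calp^\ac$, these are the cobar constructions of the Koszul dual cooperads of $\op{PreLie}\bullet\calp$ and $\op{PostLie}\bullet\calp$.

\subsection{Rota-Baxter extensions}

\begin{defn}
A \emph{Rota-Baxter extension} of $\calm$ of weight $\lambda$ is a dg operad $\calr=(\calf(E\oplus\bfk T\oplus\hat E),\partial)$ such that $\partial e=de$, $\partial T=0$, and $\partial\hat e\equiv r(e)$ modulo the ideal $(\hat E)$.
\end{defn}

\begin{prop}\label{Prop:derived}
For any Rota-Baxter extension, the morphism $\calr\to\RB_\lambda(\calm)$ sending $\hat E$ to zero is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $\calr$ by the degree minus the number of $\hat E$-vertices, a non-negative integer, and filter $\RB_\lambda(\calm)$ by the degree. The derivation $\partial_0$ preserves this integer and $\partial-\partial_0$ lowers it. On the associated graded complexes the morphism is therefore the quasi-isomorphism of Lemma~\ref{Lem:normal}.
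\end{proof}

\begin{prop}\label{Prop:existence}
If $d$ is decomposable, then $\calm$ has a Rota-Baxter extension in which, for $e\in E(n)$, the element $\partial\hat e-r(e)$ involves only generators of arity $<n$.
\end{prop}

\begin{proof}
Suppose that an extension $\calr_{<n}$ of the dg suboperad $\calm_{<n}$ generated by $E(2),\dots,E(n-1)$ has been constructed. By Proposition~\ref{Prop:derived}, the kernel $K$ of $\calr_{<n}\to\RB_\lambda(\calm_{<n})$ is acyclic. For $e\in E(n)$ we have $de\in\calm_{<n}$, and $r(de)$ is a cycle in $K$. Thus $r(de)=-\partial y$ for some $y\in K$.

The part of $y$ without $\hat E$-vertices lies in the ideal $(r(E))$, so it equals $\partial_0z$ for some $z$ with one $\hat E$-vertex. Replacing $y$ by $y-\partial z$, we may assume $y\in(\hat E)$. Choose $y=y(e)$ linearly in $e$, and make it equivariant by averaging over $\mathbb S_n$. Then $\partial\hat e=r(e)+y(e)$ satisfies $\partial^2\hat e=0$.
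\end{proof}

Such an extension has a decomposable differential, and it is triangular for the order $T$, $E(2)$, $\hat E(2)$, $E(3)$, $\hat E(3),\dots$. If $\calm$ is the minimal model of $\calp$, then $\rmH_0(\calr)=\RB_\lambda(\calp)$. Hence $\calr$ is a minimal model of $\RB_\lambda(\calp)$ if and only if $\rmH_{>0}(\calr)=0$.

\subsection{The explicit differential}

Let $\calc$ be a reduced graded cooperad, for instance $\calp^\ac$, and let $\calq$ be a graded operad. For $f,\sigma,g\in\Hom_{\mathbb S}(\calc,\calq)$ with $|\sigma|=0$, let $f\circledcirc\sigma$ be the composite
\[\calc\longrightarrow\calc\circ\calc\xrightarrow{\ f\circ\sigma\ }\calq\circ\calq\longrightarrow\calq .\]
Let $f\circledcirc(\sigma;g)$ be its linearisation, in which $g$ is applied to exactly one upper vertex and $\sigma$ to the others. The product $\circledcirc$ is associative, with unit $\mathbf 1\colon\calc\to\bfk\to\calq$, and $f\star g=f\circledcirc(\mathbf 1;g)$ is the usual pre-Lie product \cite{LV12,DSV16}. Linearising associativity gives
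\begin{equation}\label{Eq:circle}
(f\star g)\circledcirc\sigma=f\circledcirc(\sigma;g\circledcirc\sigma),\qquad(f\circledcirc\sigma)\star g=f\circledcirc(\sigma;\sigma\star g).
\end{equation}
The pre-Lie identity gives $(f\star g)\star g=f\star(g\star g)$ for $g$ of odd degree.

Take for $\calq$ the free operad on $s^{-1}\overline\calc\oplus\calc$. Let $m$ and $\tau$ be the tautological maps from $\calc$ to the two summands. They have degrees $-1$ and $0$; the map $m$ vanishes in arity one, and $T=\tau(\mathrm{id})$. Put
\[m_*=\lambda^{-1}\big(m\circledcirc(\tau+\lambda\mathbf 1)-m\circledcirc\tau\big),\]
which is a polynomial in $\lambda$, and define a derivation by
\begin{equation}\label{Eq:explicit}
\partial m=-m\star m,\qquad\partial\tau=\tau\star m_*-m\circledcirc\tau .
\end{equation}

\begin{prop}\label{Prop:explicit}
Formula \eqref{Eq:explicit} defines a Rota-Baxter extension of $\Omega\calc$ with the property stated in Proposition~\ref{Prop:existence}.
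\end{prop}

\begin{proof}
The first equation defines $\Omega\calc$, so $\partial^2m=0$. To prove $\partial^2\tau=0$ we may treat $\lambda$ as an indeterminate. By the definition of $m_*$, both $\sigma=\tau$ and $\sigma=\tau+\lambda\mathbf 1$ satisfy $\partial\sigma=\sigma\star m_*-m\circledcirc\sigma$. For either of them, \eqref{Eq:circle} gives
\[\partial(m\circledcirc\sigma)=-(m\star m)\circledcirc\sigma-m\circledcirc(\sigma;\sigma\star m_*-m\circledcirc\sigma)=-(m\circledcirc\sigma)\star m_*.\]
Subtracting the two equations and dividing by $\lambda$, we get $\partial m_*=-m_*\star m_*$. Therefore
\[\partial^2\tau=(\tau\star m_*)\star m_*-(m\circledcirc\tau)\star m_*-\tau\star(m_*\star m_*)+(m\circledcirc\tau)\star m_*=0.\]
Finally, let $c\in\calc(n)$ with $n\geqslant2$. The terms of $\partial\tau(c)$ in which $\tau$ occurs only through $T$ add up to $r(m(c))$. The other terms involve only generators of arity $<n$.
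\end{proof}

For $\calp=\op{As}$, after operadic suspension, \eqref{Eq:explicit} is the differential of \cite[Section 2]{WZ24}.

\section{From Rota-Baxter operators to the splitting}\label{Sec:decomposition}

The aim of this section is the following result. A \emph{partial partition} of $[n]$ is a possibly empty set of pairwise disjoint nonempty subsets of $[n]$.

\begin{thm}\label{Thm:decomposition}
There are complexes $S_\pi$, indexed by the partial partitions of $[n]$ and independent of $\lambda$, such that
\[\RB_\lambda(\calm)(n)\cong\bigoplus_\pi\bfk[x_1,\dots,x_{|\pi|}]\ot S_\pi\]
as complexes. Each $S_\pi$ is a retract of $\Pre(\calm)(n)$, and $S_\pi\cong\Pre(\calm)(n)$ when $\pi$ is the partition of $[n]$ into singletons. Consequently, for all $i$ and $n$,
\[\rmH_i(\RB_\lambda(\calm)(n))=0\iff\rmH_i(\Pre(\calm)(n))=0.\]
\end{thm}

Let $F$ be the free dg $\RB_0(\calm)$-algebra on cycles $v_1,\dots,v_n$ of degree zero. Its multilinear part is $\RB_0(\calm)(n)$. For $\xi\in\bfk^n$, we also write $\xi$ for the derivation of $F$ which commutes with $T$ and sends $v_i$ to $\xi_iv_i$.

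\subsection{Three derivations}

\begin{lem}\label{Lem:derivations}
The $\calm$-algebra $F$ has derivations $\delta,\theta,D_\xi$ of degree zero, commuting with $d$, such that
\[\delta T=\id,\quad\theta T=0,\quad D_\xi T=TD_\xi+\xi T^2,\qquad\delta v_i=D_\xi v_i=0,\quad\theta v_i=v_i.\]
\end{lem}

\begin{proof}
On $F[\varepsilon]$, with $\varepsilon^2=0$, consider the operators
\[R_1(x+\varepsilon y)=Tx+\varepsilon x,\qquad R_2(x+\varepsilon y)=Tx,\qquad R_3=T+\varepsilon\xi T^2.\]
The first two are Rota-Baxter of weight zero by the identity for $T$. The third is $\bfk[\varepsilon]$-linear, so we may test it on elements $x_i\in F$. Below, every argument not shown is $Tx_l$. The coefficient of $\varepsilon$ in $\mu(R_3x_1,\dots,R_3x_k)$ is
\[\sum_j\mu(\dots,T\xi Tx_j,\dots)=T\sum_j\mu(\dots,\xi Tx_j,\dots)+T\sum_{i\neq j}\mu(\dots,x_i,\dots,\xi T^2x_j,\dots).\]
The first term on the right is $T\xi\mu(Tx_1,\dots,Tx_k)=\xi T^2\mu_*(x_1,\dots,x_k)$. Hence the right-hand side is the coefficient of $\varepsilon$ in $R_3\sum_i\mu(R_3x_1,\dots,x_i,\dots,R_3x_k)$, and $R_3$ is Rota-Baxter too.

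Now extend $v_i\mapsto v_i$ (for $R_1$ and $R_3$) or $v_i\mapsto v_i+\varepsilon v_i$ (for $R_2$) to a morphism of dg Rota-Baxter algebras $F\to F[\varepsilon]$. It is the identity modulo $\varepsilon$, and its $\varepsilon$-component is the required derivation.
\end{proof}

Call a leaf of a normal monomial \emph{free} if there is no $T$-vertex below it. Every $E$-vertex has an input not coming from a $T$-vertex. Following such inputs upwards, we see that a normal monomial has a free leaf unless its lowest vertex is $T$. The derivation $\theta$ multiplies a normal monomial by its number of free leaves. Thus
\begin{equation}\label{Eq:BI}
F=TF\oplus I,
\end{equation}
where $TF=\ker\theta$ is a subalgebra and $I=\operatorname{im}\theta$ is a dg ideal on which $\theta$ is invertible.

\subsection{Removing the weight}

\begin{prop}\label{Prop:weight}
There is an isomorphism of complexes $\psi\colon\RB_\lambda(\calm)(n)\to\RB_0(\calm)(n)$.
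\end{prop}

\begin{proof}
Assume $\lambda\neq0$. The algebra $F$ is graded by the number of $T$-vertices, and $\delta$ lowers this number. So $\delta$ is locally nilpotent, and $\varphi=e^{\lambda\delta}$ is an automorphism of the $\calm$-algebra $F$. Put
\[T_\lambda=T\circ\frac{\lambda\delta}{e^{\lambda\delta}-1}.\]
Then $T_\lambda F=TF$, and $\delta T=\id$ gives $\varphi T_\lambda=T_\lambda+\lambda$. Since $TF$ is a subalgebra, $\mu(T_\lambda x_1,\dots,T_\lambda x_k)=T_\lambda y$ for some $y$. Applying $\varphi-\id$, we obtain
\[\lambda y=\mu(T_\lambda x_1+\lambda x_1,\dots,T_\lambda x_k+\lambda x_k)-\mu(T_\lambda x_1,\dots,T_\lambda x_k).\]
This says that $T_\lambda$ is a Rota-Baxter operator of weight $\lambda$. We get a morphism $\psi$ from the free $\RB_\lambda(\calm)$-algebra on the $v_i$ to $(F,T_\lambda)$. It sends a normal monomial to the same monomial plus terms with fewer $T$-vertices, so it is bijective by Lemma~\ref{Lem:normal}.
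\end{proof}

\subsection{Removing the powers of $T$}

For $A\subset[n]$, let $u_A\in\bfk^n$ be its indicator vector. To any monomial in $\calf(E\oplus\bfk T)(n)$ attach two data: the number $w$ of its $T$-vertices, and the span $L\subset\bfk^n$ of the vectors $u_A$, where $A$ runs through the sets of leaves above its $T$-vertices. The differential preserves both. For disjoint $A_1,\dots,A_k$, replacing one of the $u_{A_i}$ by $u_{A_1\cup\dots\cup A_k}$ does not change their span. So the relations of weight zero preserve $L$ and $w$ as well. Hence $\RB_0(\calm)(n)$ is a direct sum of subcomplexes indexed by the pairs $(L,w)$.

A \emph{string} of a normal monomial is a maximal chain of consecutive $T$-vertices. A leaf is \emph{owned} by the first string on its path to the root. By the observation preceding \eqref{Eq:BI}, every string owns at least one leaf, so the sets of owned leaves form a partial partition $\pi=\{O_1,\dots,O_b\}$. The set $A_a$ of all leaves above the $a$-th string is the union of $O_a$ and of the sets owned by the strings above it. Thus $L$ has the basis $u_{O_1},\dots,u_{O_b}$, and $L$ and $\pi$ determine each other.

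Let $F_\pi$ be the summand corresponding to $\pi$, and let $S_\pi\subset F_\pi$ be the summand with $w=|\pi|$. It is spanned by the normal monomials of type $\pi$ whose strings have length one.

\begin{prop}\label{Prop:powers}
There is an isomorphism of complexes $F_\pi\cong\bfk[x_1,\dots,x_{|\pi|}]\ot S_\pi$.
\end{prop}

\begin{proof}
Fix a normal monomial in $S_\pi$. Write $[j_1,\dots,j_b]$ for the monomial obtained by giving its strings the lengths $j_a\geqslant1$. By Lemma~\ref{Lem:derivations},
\[D_\xi[j_1,\dots,j_b]=\sum_aj_a\langle\xi,u_{A_a}\rangle\,[j_1,\dots,j_a+1,\dots,j_b].\]
So the $D_\xi$ are commuting chain endomorphisms of $F_\pi$, linear in $\xi$. Let $W\subset\bfk^n$ be spanned by the coordinate vectors of $\min O_1,\dots,\min O_b$. The action of the $D_\xi$ gives a chain map $\mathrm{Sym}(W)\ot S_\pi\to F_\pi$.

The forms $\langle-,u_{A_a}\rangle$ are a basis of $W^*$. The $a$-th element of the dual basis of $W$ increases $j_a$ by one and multiplies by $j_a\neq0$. Hence the span of all the $[j_1,\dots,j_b]$ is the free $\mathrm{Sym}(W)$-module on $[1,\dots,1]$, and the map is bijective.
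\end{proof}

The composites of the $e^J$ are the normal monomials with strings of length one and at least one free leaf. The composites of the $e^{\{i\}}$ are those among them in which there is exactly one free leaf and each string owns exactly one leaf. So $\Pre(\calm)(n)$ is the sum of the $S_\pi$ with $\pi$ consisting of $n-1$ singletons. Moreover, $T$ maps it isomorphically onto $S_{\pi_0}$, where $\pi_0$ is the partition of $[n]$ into singletons.

In particular, $\Pre(\calm)(n)$ is a direct summand of $\RB_0(\calm)(n)$, and it follows that
\begin{equation}\label{Eq:H0}
\rmH_0(\Pre(\calm))=\Pre(\rmH_0\calm).
\end{equation}

\subsection{The retraction}

\begin{prop}\label{Prop:retract}
Every complex $S_\pi$ is a retract of $S_{\pi_0}$.
\end{prop}

\begin{proof}
Let $Z=\{\min O\mid O\in\pi\}$. Let $j$ be the endomorphism of the Rota-Baxter algebra $F$ with $j(v_i)=v_i$ for $i\in Z$ and $j(v_i)=Tv_i$ for $i\notin Z$. It sends a monomial of $S_\pi$ to a monomial with $w=n$ and $L=\bfk^n$. So $j(S_\pi)\subset S_{\pi_0}$.

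Consider the dg $\calm$-algebra $G=F\oplus\varepsilon_1F\oplus\varepsilon_2I$, where all products $\varepsilon_a\varepsilon_b$ vanish, and the derivation
\[\Delta=\varepsilon_1\delta+\varepsilon_2\theta\colon F\longrightarrow\varepsilon_1F\oplus\varepsilon_2I.\]
For $x\in F$ and $y\in I$ we have $\Delta(Tx+y)=\varepsilon_1(x+\delta y)+\varepsilon_2\theta y$. So $\Delta$ is bijective by \eqref{Eq:BI}. Define $R\colon G\to G$ to be zero on $F$ and $\Delta^{-1}$ on $\varepsilon_1F\oplus\varepsilon_2I$. The Leibniz rule for $\Delta$ says exactly that $R$ is a Rota-Baxter operator of weight zero. Note that
\[R(\varepsilon_1x)=Tx,\qquad R(\varepsilon_2v_i)=v_i.\]

Let $\rho\colon(F,T)\to(G,R)$ be the morphism with $\rho(v_i)=\varepsilon_1v_i$ for $i\in Z$ and $\rho(v_i)=\varepsilon_2v_i$ for $i\notin Z$. Then $\rho j(v_i)$ is $\varepsilon_1v_i$ for $i\in Z$ and $v_i$ for $i\notin Z$.

Take a normal monomial in $S_\pi$, and let $\sigma$ be the subtree above one of its edges, or the whole monomial. At most one free leaf of $\sigma$ lies in $Z$. There is exactly one if $\sigma$ sits directly above a $T$-vertex, and there is none if $\sigma$ is the whole monomial. By induction on $\sigma$, we get $\rho j(\sigma)=\varepsilon_1\sigma$ if there is one, and $\rho j(\sigma)=\sigma$ if there is none. Hence $\rho j$ is the identity on $S_\pi$. Composing $\rho$ with the projections $G\to F\to S_\pi$ gives the required retraction.
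\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:decomposition}]
Combine Propositions~\ref{Prop:weight}, \ref{Prop:powers} and~\ref{Prop:retract} with the isomorphism $S_{\pi_0}\cong\Pre(\calm)(n)$.
\end{proof}

\begin{cor}\label{Cor:post}
For all $i$ and $n$, $\rmH_i(\Post(\calm)(n))=0$ if and only if $\rmH_i(\Pre(\calm)(n))=0$. In particular, for any binary quadratic operad $\calp$, the operad $\op{PostLie}\bullet\calp$ is Koszul if and only if $\op{PreLie}\bullet\calp$ is Koszul.
\end{cor}

\begin{proof}
Let $S^+\subset F$ be the span of the composites of the $e^J$, evaluated on the $v_i$. The derivation $\delta$ deletes, in all possible ways, a $T$-vertex with no $T$-vertex below it. So $\delta S^+\subset S^+$, and $T_1S^+\subset TS^+$ for the operator $T_\lambda$ with $\lambda=1$. By induction on composites, $\psi$ maps $\Post(\calm)(n)$ into the multilinear part of $S^+$. It maps onto this part, because $\psi$ is unitriangular.

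The multilinear part of $S^+$ is the sum of the $S_\pi$ over all $\pi$ that do not cover $[n]$. It contains $\Pre(\calm)(n)$ as a summand, and each $S_\pi$ is a retract of $\Pre(\calm)(n)$. This proves the first assertion. The second follows from \eqref{Eq:cobar}.
\end{proof}

\section{The minimal model}\label{Sec:minimal}

From now on $\calm=(\calf(E),d)$ is the minimal model of $\calp$, and $\calr$ is an extension as in Proposition~\ref{Prop:existence}.

\subsection{The general criterion}

As a graded right $\calm$-module, $\calm'=X\circ\calm$ is free. Here $X$ is spanned by the monomials, including the trivial one, whose vertices all lie below the last leaf.

\begin{lem}\label{Lem:tor}
Let $L\to\tilde L$ be a morphism of dg left $\calm$-modules that vanish in arity zero. If it is a quasi-isomorphism in arities $<n$, then so is $\calm'\circ_\calm L\to\calm'\circ_\calm\tilde L$. For a left $\calp$-module $L$ in degree zero with $L(0)=0$, we have $\rmH_i(\calm'\circ_\calm L)=\Tor_i^\calp(\calp',L)$.
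\end{lem}

\begin{proof}
Filter $\calm'\circ_\calm L=\bigoplus_kX(k)\ot_{\mathbb S_k}L^{\ot k}$ by $k$. This filtration is finite in each arity. The associated graded complex is the composite of the dg $\mathbb S$-modules $X$ and $L$, so the first claim follows from the K\"unneth formula.

Apply this to $\calm\to\calp$. We find that $\calm'\circ_\calm\calp=X\circ\calp$ is a resolution of $\calp'$ by free right $\calp$-modules. Since $(\calm'\circ_\calm\calp)\circ_\calp L=\calm'\circ_\calm L$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The operad $\calr$ exists by Proposition~\ref{Prop:existence}. Conditions (i) and (ii) are equivalent by Proposition~\ref{Prop:derived} and Theorem~\ref{Thm:decomposition}.

Since $T\circ\mu_*=\mu(T,\dots,T)$, the rule $\mu(a_1,\dots,a_k,-)\ot v_i\mapsto\mu(Ta_1,\dots,Ta_k,v_i)$ defines a chain map
\begin{equation}\label{Eq:spine}
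\bigoplus_{i\in[n]}\big(\calm'\circ_\calm\Pre(\calm)\big)([n]\setminus\{i\})\longrightarrow\Pre(\calm)(n).
\end{equation}
It is bijective. Indeed, a normal monomial of $\Pre(\calm)$ is uniquely described by the path from its free leaf to the root, which is a monomial of $X$, together with the monomials $Ta_l$, $a_l\in\Pre(\calm)$, attached to this path.

Suppose that $\rmH_{>0}(\Pre(\calm))$ vanishes in arities $<n$. By \eqref{Eq:H0}, the map $\Pre(\calm)\to\Pre(\calp)$ is then a quasi-isomorphism in these arities. By \eqref{Eq:spine} and Lemma~\ref{Lem:tor},
\[\rmH_i(\Pre(\calm)(n))\cong\Tor_i^\calp(\calp',\Pre(\calp))(n-1)^{\oplus n}\qquad\text{for all }i.\]
This shows that (ii) implies (iii), and, by induction on $n$, that (iii) implies (ii). Finally, (iii) holds if $\calp'$ is free.
\end{proof}

\subsection{Binary Koszul operads}

In this subsection $\calp$ is binary quadratic and Koszul, $\calm=\Omega\calp^\ac$, and $\calr$ is given by \eqref{Eq:explicit}. We need two lemmas.

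\begin{lem}\label{Lem:top}
For $i\geqslant\max(1,n-3)$, we have $\rmH_i(\Pre(\calm)(n))=0$ and $\rmH_i(\calr(n))=0$.
\end{lem}

\begin{proof}
By \eqref{Eq:cobar}, $\Pre(\calm)$ is dual, up to suspension, to the bar construction of $\op{Perm}\ot\calp^!$. In arity $n$, the degree $i$ corresponds to trees with $n-1-i$ vertices. The bar homology carried by trees with one or two vertices is the space of minimal generators or of minimal relations, respectively. Since $\op{Perm}\ot\calp^!$ is binary quadratic, this homology lies in arity $2$ or $3$ respectively, where $i=0$. The assertion about $\calr$ follows from Proposition~\ref{Prop:derived} and Theorem~\ref{Thm:decomposition}.
\end{proof}

Let $\Lambda_n=\bfk[t_0,t_1,\dots,t_n]$ act on $\calr(n)$, with $t_0$ applying $T$ to the output and $t_i$ applying $T$ to the $i$-th input. Let $\mathcal O$ be the localisation of $\bfk[t_1,\dots,t_n]$ at the origin.

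\begin{lem}\label{Lem:local}
If $\lambda\neq0$, then $\rmH_i(\calr(n))\ot_{\bfk[t_1,\dots,t_n]}\mathcal O=0$ for all $i>0$.
\end{lem}

\begin{proof}
By Proposition~\ref{Prop:derived}, it suffices to show that the natural map
\[\calm(n)\ot\mathcal O\longrightarrow\RB_\lambda(\calm)(n)\ot_{\bfk[t_1,\dots,t_n]}\mathcal O\]
is bijective. For $\emptyset\neq A\subset[n]$, put
\[p_A=\lambda^{-1}\Big(\prod_{i\in A}(t_i+\lambda)-\prod_{i\in A}t_i\Big),\qquad t_A=p_A^{-1}\prod_{i\in A}t_i.\]
Here $t_A\in\mathcal O$, since $p_A(0)=\lambda^{|A|-1}\neq0$.

For an operation $\mu$ of $\calm$ with set of inputs $A$, the relation $r(\mu)=0$ becomes $T\circ\mu=t_A\mu$. So the $T$-vertices of a monomial can be eliminated from the top down, and the map is surjective.

Conversely, replace each $T$-vertex of a monomial by the factor $t_A$, where $A$ is the set of leaves above it. We have $t_A/(t_A+\lambda)=\prod_{i\in A}t_i/(t_i+\lambda)$. Hence, for $A=A_1\sqcup\dots\sqcup A_k$,
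\[(t_A+\lambda)\prod_jt_{A_j}=t_A\prod_j(t_{A_j}+\lambda).\]
This says that the replacement kills the relations, so it defines a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Conditions (i), (ii) and (iii) are equivalent by Theorem~\ref{ThmA}, Proposition~\ref{Prop:explicit}, formula \eqref{Eq:cobar} and Corollary~\ref{Cor:post}. Clearly (i) implies (iv), and (iv) implies (v).

Suppose that (i) fails, and let $\caln=(\calf(G),\partial)$ be a minimal model of $\RB_\lambda(\calp)$. Let $n$ be the least arity with $\rmH_{>0}(\calr(n))\neq0$. By Lemma~\ref{Lem:top}, $\rmH_i(\calr(n))\neq0$ for some $i$ with $1\leqslant i\leqslant n-4$. We shall prove that $G(n)$ is nonzero in degree $i+1\leqslant n-3$, and that this is impossible when $\lambda\neq0$.

\smallskip
\emph{Step 1: arity one.} The dg algebra $\caln(1)$ is quasi-free on $G(1)$, with decomposable differential, and is quasi-isomorphic to $\bfk[T]$. Its augmentation induces a map $\bfk[T]\to\bfk$, say $T\mapsto c$. Then
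\[\bfk\oplus sG(1)\cong\Tor^{\caln(1)}(\bfk,\bfk)\cong\Tor^{\bfk[T]}(\bfk,\bfk).\]
So $G(1)$ is one-dimensional and lies in degree zero. We may thus identify $\caln(1)$ with $\bfk[T]$, the generator being $T-c$. Since $\calr$ is quasi-free and triangular, the map $\calr\to\RB_\lambda(\calp)$ lifts to a morphism $f\colon\calr\to\caln$. It is the identity in arity one and a quasi-isomorphism in arities $<n$.

\smallskip
\emph{Step 2: comparison of generators.} For $\calx\in\{\calr,\caln\}$ and $k\geqslant2$, let $\calx_{<k}$ be the dg suboperad generated by the generators of arity $<k$. Put $K_\calx(k)=\calx(k)/\calx_{<k}(k)$. This is a complex of free $\Lambda_k$-modules on the generators of arity $k$.

We claim that $\calr_{<k}\to\caln_{<k}$ is a quasi-isomorphism for $2\leqslant k\leqslant n$. This is clear for $k=2$. Suppose that it holds up to some $k<n$. For $2\leqslant l\leqslant k$, the five lemma shows that $K_\calr(l)\to K_\caln(l)$ is a quasi-isomorphism. It is therefore a homotopy equivalence of complexes of $\Lambda_l$-modules. Filter $\calx_{<k+1}$ by the number of vertices of arity $\geqslant2$; this filtration is finite in each arity. In arities $\geqslant 2$, the associated graded complex is a direct sum, over trees, of tensor products of the complexes $K_\calx(l)$, taken over one copy of $\bfk[T]$ for each inner edge. So $f$ induces a quasi-isomorphism on it, which proves the claim.

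It follows that the cone $C$ of $K_\calr(n)\to K_\caln(n)$ is quasi-isomorphic, over $\Lambda_n$, to the cone of $\calr(n)\to\caln(n)$. Thus
\begin{equation}\label{Eq:cone}
\rmH_0(C)=\rmH_1(C)=0,\qquad\rmH_{j+1}(C)\cong\rmH_j(\calr(n))\quad(j\geqslant1).
\end{equation}
In particular $C_{i+1}\neq0$. As $K_\calr(n)$ lies in degrees $n-2$ and $n-1$, the space $G(n)$ is nonzero in degree $i+1\leqslant n-3$. This proves that (iv) implies (i).

\smallskip
\emph{Step 3: nonzero weight.} Let $\lambda\neq0$. By minimality, setting all the $t_j$ equal to $c$ turns $K_\caln(k)$ into $G(k)$ with zero differential. The differential of $K_\calr(2)$ is multiplication by $t_0(t_1+t_2+\lambda)-t_1t_2$, which specialises to $c(c+\lambda)$.

If $c(c+\lambda)\neq0$, the homotopy equivalence $K_\calr(2)\to K_\caln(2)$ gives $G(2)=0$, and so $\caln(2)=0$. This is absurd, since $\RB_\lambda(\calp)(2)$ maps onto $\calp(2)$, which is nonzero because (i) fails. Hence $c\in\{0,-\lambda\}$. Composing $\caln\to\RB_\lambda(\calp)$ with the automorphism $T\mapsto-\lambda-T$ if necessary, and choosing $f$ anew, we may assume $c=0$.

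By \eqref{Eq:cone} and Lemma~\ref{Lem:local}, the localisation of $C$ is an acyclic complex of free $\mathcal O[t_0]$-modules. It is bounded below, hence contractible, and it remains acyclic when all the $t_j$ are set equal to zero. Therefore $G(n)$ is the homology of $K_\calr(n)\ot_{\Lambda_n}\bfk$, which lies in degrees $\geqslant n-2$. This contradicts Step 2, so (v) implies (i).
\end{proof}

\section{Homotopy Rota-Baxter algebras}\label{Sec:homotopy}

\begin{defn}
Let $\calp$ be Koszul and let $A$ be a complex. A \emph{homotopy Rota-Baxter $\calp$-algebra} structure of weight $\lambda$ on $A$ is a morphism of dg operads $\calr\to\End_A$. Equivalently, it is a pair $m,\tau\in\Hom_{\mathbb S}(\calp^\ac,\End_A)$ of degrees $-1$ and $0$, with $m$ zero in arity one, which satisfies \eqref{Eq:explicit} for the differential $\partial$ of $\End_A$.
\end{defn}

The proof of Proposition~\ref{Prop:explicit} gives the following homotopy version of the descendent algebra of a Rota-Baxter algebra.

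\begin{cor}
If $(A,m,\tau)$ is a homotopy Rota-Baxter $\calp$-algebra, then $(A,m_*)$ is a $\calp_\infty$-algebra, and both $\tau$ and $\tau+\lambda\mathbf 1$ are $\infty$-morphisms from $(A,m_*)$ to $(A,m)$.
\end{cor}

\section{Examples}\label{Sec:examples}

\subsection{The classical operads}

\begin{thm}
For every $\lambda$, formula \eqref{Eq:explicit} defines a minimal model of $\RB_\lambda(\calp)$ when $\calp$ is one of
\[\op{As},\ \op{Lie},\ \op{Com},\ \op{PreLie},\ \op{Zinb},\ \op{Pois},\ \op{Leib},\ \op{Perm}.\]
\end{thm}

\begin{proof}
All these operads are Koszul. For the first five, $\calp'$ is a free right module \cite{Kho}, so Theorem~\ref{ThmA} applies. For the last three it is not free \cite{Kho}. The operad $\op{PreLie}\bullet\op{Pois}$ governs pre-Poisson algebras \cite{GK14} and is Koszul \cite[Corollary 4.7]{DT21}, so Theorem~\ref{ThmB} applies to $\op{Pois}$.

For $\op{Leib}$ and $\op{Perm}$ we use Proposition~\ref{Prop:free} below. If $\Pre(\calp)(V)=\calp(W)$, then a free resolution of $\calp'$, composed over $\calp$ with this algebra, is just the evaluation of that resolution on $W$. It has no homology in positive degrees. As $V$ is arbitrary, condition (iii) of Theorem~\ref{ThmA} holds.
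\end{proof}

\begin{prop}\label{Prop:free}
Let $\calp$ be $\op{Leib}$ or $\op{Perm}$. For every vector space $V$, the $\calp$-algebra $D=\Pre(\calp)(V)$ is free.
\end{prop}

\begin{proof}
We use the left versions, defined by $a(bx)=(ab)x+b(ax)$ and by $(ab)x=a(bx)=b(ax)$. Put $l_ax=(Ta)x$ and $r_ax=x(Ta)$. The product of $D$ is then $a*b=l_ab+r_ba$. Taking $\rmH_0$ in \eqref{Eq:spine} gives $D=U_\calp(D)\ot V$, where $U_\calp(D)$ acts through the $l_a$ and $r_a$.

Let $\calq$ be $\op{Lie}$ or $\op{Com}$ respectively. Let $A$ be the largest quotient of $D$ which is a $\calq$-algebra, and let $U_0=U_\calq(A)$. This is the subalgebra of $U_\calp(D)$ generated by the $l_a$.

In the Leibniz case, $U_\calp(D)=U_0\oplus r_DU_0$ with $r_DU_0\cong D\ot U_0$ \cite[Section 2]{LP93}, and
\[l_ar_c=r_{a*c}+r_cl_a,\qquad r_br_c=-r_bl_c.\]
In the permutative case, $\op{Perm}'\cong(\bfk\oplus\op{Com})\oplus\op{Perm}$ as a right module, according to whether or not the last input is the distinguished one. So $U_\calp(D)=U_0\oplus r_D$ with $r_D\cong D$, and
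\[l_ar_c=r_{a*c},\qquad r_br_c=r_bl_c=r_{c*b}.\]
Put $Y=U_0\ot V$ in the first case and $Y=V$ in the second. Then $D=(U_0\ot V)\oplus r_DY$, with $r_DY\cong D\ot Y$.

Define a decreasing filtration by $D^0=D$ and $D^{k+1}=r_{D^k}Y$. If $D*D^k\subset D^k$, the displayed relations give $r_{D^k}D\subset D^{k+1}$ and $l_DD^{k+1}\subset D^{k+1}$. It follows that $D*D^{k+1}\subset D^{k+1}$. So these inclusions hold for all $k$, and $a*(-)$ acts as $l_a$ on $D^k/D^{k+1}$.

As $U_0$-modules, $D^0/D^1=U_0\ot V$ and $D^{k+1}/D^{k+2}\cong(D^k/D^{k+1})\ot Y$. The action on the tensor product is diagonal in the Leibniz case, and is on the first factor in the permutative case. All these modules are therefore free. The filtration is finite in each degree with respect to $V$. Hence $D$, with the action $a*(-)$, is a free $U_0$-module on a positively graded subspace $W$.

The free $\calp$-algebra on $W$ is $U_\calq(\calq(W))\ot W$. It maps onto $D=U_0\ot W$ with kernel $J\ot W$, where $J$ is the ideal generated by $K=\ker(\calq(W)\to A)$. Passing to the largest $\calq$-quotients, we see that $K$ is the image of $J\ot W$ in $\calq(W)$. So $K\subset\calq(W)\cdot K$. The grading forces $K=0$, and thus $D=\calp(W)$.
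\end{proof}

\subsection{A Rota-Baxter operad without a minimal model}

\begin{exam}
Let $\op{Nil}$ be generated by one skew-symmetric binary operation, all of whose composites vanish. It is Koszul, since its dual is the free operad on a symmetric binary operation. Vallette \cite[Section 4.5]{Val08} showed that $\op{PreLie}\bullet\op{Nil}$ is not Koszul. We recall the computation.

The exponential generating series of $\op{Perm}\ot\op{Nil}^!$ is $y/\sqrt{1-2y}$. So the series of Euler characteristics of $\Pre(\Omega\op{Nil}^\ac)$ is the compositional inverse of $y/\sqrt{1+2y}$, namely
\[v^2+v\sqrt{1+v^2}=v+v^2+\tfrac12v^3-\tfrac18v^5+\cdots.\]
The Euler characteristic in arity $5$ is $-15$.

By Lemma~\ref{Lem:top} and Theorem~\ref{Thm:decomposition}, it follows that $\rmH_1(\calr(5))\neq0$ for every weight. By Theorem~\ref{ThmB}, for $\lambda\neq0$ the operad $\RB_\lambda(\op{Nil})$ has no minimal model.
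\end{exam}

\end{document}
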